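\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\li}{{\mathsf i}}
\newcommand{\lb}{{\mathsf b}}
\newcommand{\tp}{{\tilde\psi}}

\title[Time changes of the ancestral process]{Time changes of the ancestral
process of continuous state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
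Abraham, Delmas and He proved that the number of ancestors of a stationary
stable branching population is a deterministic time change of a Galton-Watson
process with immigration. We find the exact range of this theorem, allowing
every (sub-)critical branching mechanism with Grey's condition and every time
change, even random and anticipating. A Galton-Watson process with immigration
is obtained only in the stable case. A homogeneous Markov process is obtained
for exactly one more family, which is tempered stable and related to the
Beta-coalescents. In every other case the jump chain has infinite memory. We
also prove that the law of the jump chain determines the branching mechanism up
to units. We treat general immigration mechanisms as well, keeping track of
which jumps are immigrations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}

Consider a population with branching and immigration mechanisms
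\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}
(\e^{-\lambda r}-1+\lambda r)\,\pi(dr),
\quad
\phi(\lambda)=\delta\lambda+\int_{(0,\infty)}(1-\e^{-\lambda r})\,\nu(dr),
\]
where $\alpha,\beta,\delta\ge0$, the integrals $\int(r\wedge r^2)\,\pi(dr)$ and
$\int(1\wedge r)\,\nu(dr)$ are finite, and $\phi\not\equiv0$. Immigration starts
at time $-T$, with $T\in(0,\infty]$, and the population is observed at time $0$.
We assume:
\begin{equation}\label{eq:hyp}
\int^{\infty}\frac{d\lambda}{\psi(\lambda)}<\infty
\quad\text{(Grey's condition)},\qquad
\int_{0+}\frac{\phi(\lambda)}{\psi(\lambda)}\,d\lambda<\infty
\quad\text{if }T=\infty.
\end{equation}
Such a triple $(\psi,\phi,T)$ is called a \emph{model}. The case $T=\infty$ is
the stationary one, studied in \cite{CD12} for $\phi=\psi'-\alpha$ and in
\cite{Bi13} for general $\phi$. We set $\tp(\lambda)=\psi(\lambda)/\lambda$, with
$\tp(0)=\alpha$, and define $c(t)$ by
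$\int_{c(t)}^\infty d\lambda/\psi(\lambda)=t$, with $c(\infty)=0$. The
\emph{ancestral process} $M=(M_t,\,-T<t<0)$ counts the individuals living at
time $t$ which have descendants at time $0$. The immortal lineage, or spine,
from which the immigrants are issued is not counted.

Let $\psi(\lambda)=\alpha\lambda+\gamma\lambda^b$ with $b\in(1,2]$, and
$\phi=\psi'-\alpha$. The main theorem of Abraham, Delmas and He
\cite[Theorems 1.2 and 4.1]{ADH21} says that, for $\alpha>0$ and $T=\infty$, a
deterministic time change turns $M$ into a time-homogeneous Galton-Watson process
with immigration (GWI process). They prove the same for $\alpha=0$ and
$T<\infty$. The analogue without immigration is found in
\cite[Section 2.7]{DLG02} and \cite[Proposition 19]{BBS07}.

For other mechanisms, the genealogy is known to be a time-inhomogeneous branching
tree with explicit rates, see \cite{DLG02,FFK19,FMM19,ADH21}. These rates show
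easily which deterministic clocks make it homogeneous. They do not settle the
question for random clocks, since the jump times then become hidden variables.
Random clocks are natural here, as they are the ones that relate stable branching
processes to Beta-coalescents \cite{7a,FH13}. The converse in \cite{7a}
characterizes stability by the Markov property of the frequency process, after a
time change by an additive functional of the population size. We know of no
earlier converse for the ancestral process.

\subsection{Main results}

A \emph{time change} is a random increasing homeomorphism $\tau$ from an interval
$(0,\zeta)$ onto $(-T,0)$. It may use extra randomness and need not be adapted.

Each jump of $M$ carries a \emph{mark}, immigration or branching. We code a jump
of size $j\ge1$ by the letter $\li_j$ or $\lb_j$ accordingly. The \emph{record}
is the sequence of these letters in chronological order, without their times.
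Erasing the marks leaves the increments of the jump chain of $M$. A marked
process is \emph{homogeneous} if, from each state $n$, each letter $e$ occurs at
a constant rate $Q(n,e)$. A GWI process with its natural marks is an example.

\begin{defi}
A model is \emph{proportional} if $\phi=\rho\,(\psi'-\alpha)$ for some $\rho>0$.
A proportional model is:
\begin{itemize}
\item \emph{stable} if $\psi(\lambda)=\alpha\lambda+\gamma\lambda^b$ with
$\gamma>0$ and $b\in(1,2]$;
\item \emph{tempered} if $T=\infty$ and, for some $\gamma,\theta>0$ and
$b\in(1,2)$,
\begin{equation}\label{eq:temp}
\psi(\lambda)=\gamma(\lambda+\theta)
\left((\lambda+\theta)^{b-1}-\theta^{b-1}\right).
\end{equation}
\end{itemize}
\end{defi}

All the models of \cite{ADH21} are proportional, with $\rho=1$. For them, the
next three theorems are statements about $M$ alone, without marks.

\begin{theo}\label{thm:gwi}
For every model, the following are equivalent.
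\begin{itemize}
\item[(i)] The model is stable.
\item[(ii)] A deterministic time change turns $M$ into a GWI process.
\item[(iii)] Some time change turns the marked process $M$ into a marked GWI
process.
\end{itemize}
For a proportional model, they are also equivalent to:
\begin{itemize}
\item[(iv)] Some time change turns $M$ into a GWI process.
\end{itemize}
\end{theo}

The direct implications extend those of \cite{ADH21} to all $\rho$, $\alpha$ and
$T$ allowed by \eqref{eq:hyp}, by a short computation. The main point is that
(iii) and (iv) imply (i). We deduce this from a classification in which the
target is any homogeneous Markov process. There, stability is no longer necessary.

\begin{theo}\label{thm:markov}
Some time change makes the marked process $M$ homogeneous if and only if the
model is stable or tempered.

For every other model, there are two possible beginnings $h,h'$ of the record,
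leading to the same state $n\le3$, such that for every possible finite
continuation $g$, the conditional laws of the rest of the record given $hg$ and
given $h'g$ are different.

For a proportional model, both assertions also hold with the marks erased. In
particular, the jump chain is either Markov, or not Markov of any finite order.
\end{theo}

In the tempered case, a deterministic clock makes $M$ homogeneous
\emph{backward} in time. For $\rho=1$ the backward jump probabilities are those
of the Beta$(2-b,b)$-coalescent, see Proposition \ref{prop:beta}. So a random
clock can make the marked process homogeneous only when a deterministic one does
so, in one of the two directions of time.

We next compare two arbitrary models. We say that $(\psi,\phi,T)$ and
$(\psi^*,\phi^*,T^*)$ are \emph{equal up to units} if, for some $k,K>0$, we have
$T^*=T/K$ and
\begin{equation}\label{eq:units}
\psi^*(k\lambda)=kK\psi(\lambda),\qquad \phi^*(k\lambda)=K\phi(\lambda),
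\qquad\lambda\ge0.
\end{equation}

\begin{theo}\label{thm:ident}
The records of two models have the same law if and only if the models are equal
up to units, or are both stable with the same $b$ and $\rho$. For two
proportional models with the same $\rho$, the records may be replaced by the
jump chains.
\end{theo}

Two stationary stable models with the same $b$ and $\rho$ are equal up to units.
Hence, in the stationary setting of \cite{ADH21}, the law of the set of values
taken by $M$ determines $\psi$ up to units, without exception.

Finally, each lineage may be given its own clock. What remains is the
\emph{shape} of the genealogy: the combinatorial tree with its spine, without
lengths and without the order of events on different lineages. A model is of
\emph{power type} if $\psi(\lambda)=\alpha\lambda+\gamma\lambda^b$ and
$\phi(\lambda)=\gamma'\lambda^a$, with $\gamma,\gamma'>0$, $b\in(1,2]$ and
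$a\in(0,1]$. The stable models are those with $a=b-1$.

\begin{theo}\label{thm:shape}
The shape is distributed as that of a GWI tree if and only if the model is of
power type with $a\ge b-1$. A model which is not of power type is determined up
to units, among all models, by the law of its shape.
\end{theo}

For non-proportional models and random time changes, our proofs use the marks.
We do not know whether they can be erased in that case.

\subsection{Organisation of the paper}

Section \ref{sec:not} describes the ancestral tree and gathers some preliminary
lemmas. The stable and tempered models are treated in Section \ref{sec:ex}. In
Section \ref{sec:mem} we show that the law of the future jumps reveals the law of
the hidden time, and we deduce Theorems \ref{thm:gwi} and \ref{thm:markov}.
Theorems \ref{thm:ident} and \ref{thm:shape} are proved in Section \ref{sec:id}.

\section{Notations and preliminary results}\label{sec:not}

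We write $f\propto g$ if $f=Cg$ for some constant $C>0$. The set of letters is
$\ce=\{\li_j,\lb_j:\ j\ge1\}$.

\subsection{The ancestral tree}

Let $\N$ be the excursion measure of the $\psi$-L\'evy tree. The height $H$ of
this compact tree satisfies $\N[H>t]=c(t)$. Let $\P_r$ be the law of a Poisson
forest with intensity $r\N$. The genealogy is obtained by grafting forests on the
spine $(-T,0)$ according to a Poisson measure with intensity
$dt\,(\delta\N+\int\nu(dr)\,\P_r)$, see \cite{Bi13}. The ancestral tree consists
of the spine and of the points of negative level with descendants at level $0$.

We use the following result of Duquesne and Le Gall
\cite[Theorem 2.7.1]{DLG02}. Under $\N[\,\cdot\,|\,H>t]$, the tree of ancestors of
level $t$ does not branch below height $s<t$ with probability
$\tp(c(t))/\tp(c(t-s))$. Given that it first branches at height $s$, the number
of children has generating function
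\begin{equation}\label{eq:DLG}
z\longmapsto\frac{\psi(x(1-z))-\psi(x)+xz\psi'(x)}{x\psi'(x)-\psi(x)},
\qquad x=c(t-s),
\end{equation}
and the children start independent trees of the same kind, with $t-s$ in place
of $t$.

From now on, level $-t$ is called time $x=c(t)$. This time runs forward over
$(x_0,\infty)$, where $x_0=c(T)$, and we write $N_x=M_{-t}$. For $j\ge1$, set:
\begin{equation}\label{eq:rates}
A_j(x)=\frac{x^j\,|\phi^{(j)}(x)|}{j!\,\psi(x)},\qquad
B_j(x)=\frac{x^j\,|\psi^{(j+1)}(x)|}{(j+1)!\,\psi(x)}\cdot
\end{equation}
By Taylor's formula, their sums over $j$ are $A=\phi/\psi$ and $B=\tp'/\tp$. The
function $\Lambda(x)=\int_{x_0}^xA$ is finite by \eqref{eq:hyp}. The next
statement is a reformulation of known facts, see also \cite{ADH21,Bi13}.

\begin{prop}\label{prop:rates}
In the ancestral tree, groups of $j$ immigrants arrive at rate $A_j(x)$, and each
individual is independently replaced by $j+1$ children at rate $B_j(x)$.
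\end{prop}

\begin{proof}
At level $-t$, forests with exactly $j$ trees higher than $t$ are grafted at rate
\[
\delta x\,\ind_{\{j=1\}}+\int\nu(dr)\,\e^{-rx}\frac{(rx)^j}{j!}
=\frac{x^j|\phi^{(j)}(x)|}{j!}\cdot
\]
These trees are independent with law $\N[\,\cdot\,|\,H>t]$, and
$|dt|=dx/\psi(x)$. By the result quoted above, a lineage branches at rate
$(\log\tp)'=B$. The coefficient of $z^{j+1}$ in \eqref{eq:DLG} is $B_j/B$.
\end{proof}

All these rates are real analytic on $(0,\infty)$, and $A_1,B_1>0$. The functions
$A_j$, $j\ge2$, are everywhere positive if $\nu\ne0$ and vanish otherwise. The
same holds for $B_j$ and $\pi$. As $\Lambda$ is finite and L\'evy trees are
compact, there are finitely many events before each time $x$. Grey's condition
gives $\tp(\infty)=\infty$, that is $\int^\infty B=\infty$. So the record is
either empty or infinite, and it is a.s. infinite if $\Lambda(\infty)=\infty$.

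\subsection{Words and entrance laws}

The weight $|h|$ of a finite word $h$ is the sum of the sizes of its letters. The
word is \emph{admissible} if the record begins with $h$ with positive
probability. We then write $\cl(h)$ for the conditional law of the rest of the
record. The record is said to be \emph{Markov} if $\cl(h)$ depends only on $|h|$.

\begin{lem}\label{lem:record}
\begin{itemize}
\item[(i)] If some time change makes the marked process homogeneous, the record
is Markov. The converse holds if the record is a.s. infinite. The same is true
with the marks erased.
\item[(ii)] In a proportional model, the marks are independent given $N$, and a
jump from $n$ to $n+j$ is an immigration with probability
$\rho(j+1)/(n+\rho(j+1))$.
\end{itemize}
\end{lem}

\begin{proof}
A time change preserves the record, and the record of a homogeneous process is
Markov. Conversely, take an independent Poisson process of rate one. The jump
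times of $M$ increase to $0$, so some homeomorphism $\tau$ sends the $k$-th
Poisson point to the $k$-th jump time for all $k$. If the record is Markov,
$M\circ\tau$ is homogeneous. Point (ii) follows from $A_j=\rho(j+1)B_j$.
\end{proof}

Let $P_h(x)$ be the probability that the letters up to time $x$ form exactly the
word $h$. For $h\ne\emptyset$, let $f_h(x)\,dx$ be the probability that the record
begins with $h$ and that the last letter of $h$ occurs in $dx$. With $n=|h|$, we
have $P_\emptyset=\e^{-\Lambda}$ and
\begin{equation}\label{eq:forward}
f_{h\li_j}=A_jP_h,\qquad f_{h\lb_j}=nB_jP_h,\qquad
P_h'=f_h-(A+nB)P_h,
\end{equation}
the last equation being for $h\neq\emptyset$, with $P_h(x_0+)=0$. Set
$I_h=\e^{\Lambda}\tp^{\,n}P_h$. Then $I_\emptyset=1$, and for $h\ne\emptyset$ we
have $I_h(x_0+)=0$ and $I_h'=\e^{\Lambda}\tp^{\,n}f_h$. Therefore:
\begin{equation}\label{eq:I}
I_{h\li_j}'=\frac{\psi^{j-1}|\phi^{(j)}|}{j!}\,I_h,\qquad
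I_{h\lb_j}'=n\,\frac{\psi^{j-1}|\psi^{(j+1)}|}{(j+1)!}\,I_h.
\end{equation}

\subsection{Two uniqueness lemmas}

For $k\ge1$, let $\omega_k(t)=t^{k-1}\e^{-t}/(k-1)!$. For a Poisson process of
rate one, this is both the density of the $k$-th point and the probability of
having $k-1$ points in $(0,t)$.

\begin{lem}\label{lem:laplace}
Let $F$ be a function on $(0,\infty)^l$ such that
$F(t)\e^{-\varepsilon(t_1+\dots+t_l)}$ is integrable for every $\varepsilon>0$.
The numbers $\int F(t)\prod_i\omega_{k_i}(t_i)\,dt$, for $k_1,\dots,k_l\ge1$,
determine $F$ almost everywhere.
\end{lem}

\begin{proof}
Up to signs, they are the Taylor coefficients at $(1,\dots,1)$ of the Laplace
transform of $F$, which is analytic on $(0,\infty)^l$.
\end{proof}

Let $q(x)=(A_j(x)/A(x))_{j\ge1}$ and $p(x)=(B_j(x)/B(x))_{j\ge1}$ be the laws of
the two kinds of jumps at time $x$. For $y\in(0,1]$, Taylor's formula gives:
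\begin{equation}\label{eq:gf}
\frac{\phi(xy)}{\phi(x)}=1-\sum_{j\ge1}q_j(x)(1-y)^j,\quad
\frac{\psi''(xy)}{\psi''(x)}=\sum_{j\ge1}\frac{j(j+1)p_j(x)}{2p_1(x)}(1-y)^{j-1}.
\end{equation}
For a model of power type, $p$ and $q$ are constant and
\begin{equation}\label{eq:AB}
\frac{A(x)}{B(x)}=\frac{\gamma'}{\gamma(b-1)}\,x^{a-b+1}.
\end{equation}

\begin{lem}\label{lem:scaling}
\begin{itemize}
\item[(i)] If $p$ and $q$ are constant on $(x_0,\infty)$, the model is of power
type. If moreover $A/B$ is constant, it is stable.
\item[(ii)] Consider two models and a $C^1$ map
$\sigma:(x_0,\infty)\to(0,\infty)$ such that
\[
p^*\circ\sigma=p,\qquad q^*\circ\sigma=q,\qquad (A^*\circ\sigma)\,\sigma'=A.
\]
If $\sigma(x)/x$ is a constant $k$, then \eqref{eq:units} holds for some $K$. If
it is not constant, both models are of power type with the same exponents. In
the latter case, if also $(B^*\circ\sigma)\,\sigma'=B$, both are stable with the
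same $b$ and $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f$ be positive and continuous on $(0,\infty)$. The numbers $l>0$ such that
$f(l\,\cdot)\propto f$ form a group. If it contains an interval, then $f/f(1)$ is
multiplicative, so $f$ is a multiple of a power. If this holds for $\phi$ and
$\psi''$, the model is of power type, because $\phi$ is concave and vanishes at
$0$, while $\psi''$ is non-increasing and integrable at $0$.

In (i), \eqref{eq:gf} and analyticity give $\phi(x\,\cdot)\propto\phi(x'\,\cdot)$
for all $x,x'>x_0$, and likewise for $\psi''$. We conclude with the previous
remark and \eqref{eq:AB}.

In (ii), put $k(x)=\sigma(x)/x$. In the same way,
$\phi^*(k(x)\,\cdot)\propto\phi$ and $(\psi^*)''(k(x)\,\cdot)\propto\psi''$ for
every $x$. If $k$ is constant, write $\phi^*(k\,\cdot)=K\phi$. The identity
$kA^*(kx)=A(x)$ gives $\psi^*(kx)=kK\psi(x)$ for $x>x_0$, hence for all $x$.
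Otherwise the range of $k$ contains an interval, so both models are of power type
with the same $a$ and $b$. The last assumption gives $(A^*/B^*)\circ\sigma=A/B$.
By \eqref{eq:AB}, $k$ would be constant if $a\ne b-1$. So $a=b-1$, and the common
value of the two ratios is $\rho b/(b-1)$.
\end{proof}

\section{The ancestral process in the stable and tempered cases}\label{sec:ex}

\subsection{The stable case}

\begin{prop}\label{prop:stable}
Consider a stable model in the clock $\log(\tp(x)/\tp(x_0))$. The ancestral tree
is a GWI tree with branching rate $1$ and immigration rate $\rho b/(b-1)$. The
numbers of children and of immigrants have generating functions
\[
\frac{(1-z)^b-1+bz}{b-1}\qquad\text{and}\qquad 1-(1-z)^{b-1}.
\]
\end{prop}

\begin{proof}
If $T=\infty$, then \eqref{eq:hyp} forces $\alpha>0$. So $\tp(x_0)>0$ in all
cases. The clock is $\int_{x_0}^xB$, and the rates become $B_j/B$ and $A_j/B$.
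They are given by \eqref{eq:DLG}, \eqref{eq:gf} and \eqref{eq:AB}, with
$\gamma'=\rho b\gamma$.
\end{proof}

\subsection{The tempered case}

Here $\pi(dr)$ is a multiple of $\e^{-\theta r}r^{-1-b}\,dr$. We set $\eta=b-1$,
$d=\rho b$ and, for $j,n\ge1$:
\[
\mu_j=\frac1\eta\left|\binom b{j+1}\right|
=\frac{b\,\Gamma(j+1-b)}{\Gamma(2-b)\,(j+1)!},\qquad
H_d(n)=\int_0^1\frac{z^n(1-z)^{d-1}}{1-(1-z)^{\eta}}\,dz.
\]

\begin{prop}\label{prop:temp}
In a tempered model, the record is a.s. infinite and Markov. From a state
$n\ge1$, the jump chain moves to $n+j$ with probability
\begin{equation}\label{eq:K}
\frac{n+\rho(j+1)}{n}\,\mu_j\,\frac{H_d(n+j)}{H_d(n)}\cdot
\end{equation}
It is not the jump chain of a GWI process.
\end{prop}

\begin{proof}
A change of units replaces $x$ by a multiple of $x$ and does not affect the
record, so we take $\gamma=\theta=1$. Put $F(x)=(1+x)^\eta-1$ and $z=x/(1+x)$.
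Then $\psi=(1+x)F$, $\phi=d\cdot F$, $F/\tp=z$ and $\e^{-\Lambda}=(1-z)^d$. In
particular $\Lambda(\infty)=\infty$. Moreover:
\begin{equation}\label{eq:key}
\frac{\psi^{j-1}|\psi^{(j+1)}|}{(j+1)!}=\mu_j\,F^{j-1}F'.
\end{equation}
By induction, \eqref{eq:I} gives $I_h=C_hF^{n}$ for $n=|h|$, where
$C_\emptyset=1$ and
\[
C_{h\li_j}=\frac{\rho(j+1)\mu_j}{n+j}\,C_h,\qquad
C_{h\lb_j}=\frac{n\mu_j}{n+j}\,C_h.
\]
Thus:
\begin{equation}\label{eq:Ph}
P_h=C_h\,z^n(1-z)^d,\qquad f_h=nC_h\,z^n(1-z)^d\,F'/F.
\end{equation}
So the conditional law of the time of the last letter of $h$ depends only on $n$.
By the strong Markov property, the same is true of $\cl(h)$. Since
$F=(1-z)^{-\eta}-1$, we get $\int f_h=\eta\,nC_hH_d(n)$, which yields
\eqref{eq:K}.

For a GWI process, the probability of a jump from $n$ to $n+1$ is a rational
function of $n$. Suppose that this holds for \eqref{eq:K}, and put
\[
G(n)=\frac{\Gamma(n+d+1)}{\Gamma(d)\,n!}\,H_d(n).
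\]
Then $G(n+1)/G(n)$ is rational. We have
$H_d(n)=\Gamma(d)\,n!/\Gamma(n+d+1)+H_{d+\eta}(n)$, and Laplace's method gives
$H_{d+\eta}(n)\sim\Gamma(d+\eta)\,n^{-d-\eta}$. Hence $G(n)-1\sim Cn^{-\eta}$ with
$C>0$. Since $G$ has a positive finite limit, the rational function $G(n+1)/G(n)$
must be $1+O(n^{-2})$. This gives $G(n)-1=O(1/n)$, which contradicts $\eta<1$.
\end{proof}

\begin{prop}\label{prop:beta}
In a tempered model, the backward process $(1+M_{-t},\,t>0)$ has constant
transition rates in the clock $\log(\e^{\alpha t}-1)$. If $\rho=1$, it jumps from
$\ell$ to $\ell-k+1$, for $2\le k\le\ell$, at rate
\[
\frac{\Gamma(b+1)\Gamma(\ell)}{\Gamma(\ell+b-1)}\binom\ell k\lambda_{\ell,k},
\qquad\text{where}\quad
\lambda_{\ell,k}=\frac{\Gamma(k-b)\Gamma(\ell-k+b)}
{\Gamma(2-b)\Gamma(b)\Gamma(\ell)}
\]
are the merger rates of the Beta$(2-b,b)$-coalescent.
\end{prop}

\begin{proof}
Take again $\gamma=\theta=1$, so that $\alpha=\eta$ and
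$F(c(t))=1/(\e^{\alpha t}-1)$. By \eqref{eq:Ph}, $\P(N_x=n)=D_nz^n(1-z)^d$ for
some constants $D_n$. These probabilities sum to one for every $z$, so
$D_n=\Gamma(n+d)/(\Gamma(d)\,n!)$. By \eqref{eq:key}, $B_j=\mu_jz^jF'/F$. The
backward rate from $n+j$ to $n$, per unit of $x$, is therefore:
\[
\frac{\P(N_x=n)}{\P(N_x=n+j)}\,(A_j+nB_j)
=\frac{D_n}{D_{n+j}}\,\bigl(n+\rho(j+1)\bigr)\,\mu_j\,\frac{F'}F\cdot
\]
It is constant in the clock $-\log F$. For $\rho=1$, take $k=j+1$ and
$\ell=n+j+1$.
\end{proof}

\begin{rem}
For $b\in(0,1)$, the analogue of \eqref{eq:temp}, with the opposite sign, appears
in the work of Harris, Johnston and Pardo \cite{HJP26}. They obtain a
Beta$(2-b,b)$-coalescent with a clock driven by the population size. Grey's
condition fails in that range, so there is no finite ancestral process. Integrals
of the type $H_d$ occur in the hitting probabilities of Beta-coalescents, see
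H\'enard \cite{He15} and M\"ohle \cite{Mo14}.
\end{rem}

\section{Memory of the ancestral process}\label{sec:mem}

\subsection{Recovering the hidden time}

Fix $x_1>x_0$. The clock $s(x)=\int_{x_1}^x(A+B)$ is an analytic diffeomorphism
from $(x_0,\infty)$ onto an interval $J=(s_0,\infty)$, with $s_0\ge-\infty$.
Define a probability $m(s)$ on $\ce$ by:
\[
m_{\li_j}(s(x))=\frac{A_j(x)}{A(x)+B(x)},\qquad
m_{\lb_j}(s(x))=\frac{B_j(x)}{A(x)+B(x)}\cdot
\]
Assume that the model is not stable. By Lemma \ref{lem:scaling} (i), $m$ is not
constant. We call the model \emph{periodic} if $m(\cdot+L)=m$ on $J$ for some
$L>0$, and \emph{aperiodic} otherwise. In the periodic case, we extend $m$
periodically to $\R$ and denote by $L$ its smallest period.

For an admissible word $h\ne\emptyset$, let $S_h$ be the time of its last letter
in the clock $s$, conditionally on the record beginning with $h$.

\begin{prop}\label{prop:memory}
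Assume that the model is not stable. Let $h,h'$ be non-empty admissible words
with $|h|=|h'|$ and $\cl(h)=\cl(h')$. In the aperiodic case, $S_h$ and $S_{h'}$
have the same law. In the periodic case, they have the same law modulo $L$.
\end{prop}

\begin{proof}
At time $S_h$, tag one individual. Whenever the tagged individual branches, pass
the tag to one of its children. Among the later letters, keep the immigrations
and the branchings of the tagged individual. Call them $e_1,e_2,\dots$

Given the record, the individual which branches is each time uniform among those
present. So $(e_k)$ is obtained from the rest of the record by keeping,
independently, each branching letter that occurs from a state $n$ with
probability $1/n$. Hence the law of $(e_k)$ is determined by $|h|$ and $\cl(h)$.

On the other hand, by Proposition \ref{prop:rates}, given $S_h$ the events that
we keep form a Poisson process of rate one on $(S_h,\infty)$, in which a point
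$s$ carries an independent letter of law $m(s)$. For letters
$\epsilon_1,\dots,\epsilon_l$ and $k_1,\dots,k_l\ge1$, we get:
\[
\P\bigl(e_{k_1+\dots+k_i}=\epsilon_i\text{ for all }i\le l\bigr)
=\int_{(0,\infty)^l}
\E\Big[\prod_{i=1}^lm_{\epsilon_i}(S_h+t_1+\dots+t_i)\Big]
\prod_{i=1}^l\omega_{k_i}(t_i)\,dt.
\]
The expectation is bounded and continuous on $[0,\infty)^l$. By Lemma
\ref{lem:laplace}, it is the same for $h$ and $h'$ on this whole set, boundary
included. Define
\[
\Theta(s)=\bigl(m_e(s+u),\ e\in\ce,\ u\in\Q_+\bigr)\in[0,1]^{\ce\times\Q_+}.
\]
We have shown that $\Theta(S_h)$ and $\Theta(S_{h'})$ have the same mixed moments.
As their coordinates are bounded, they have the same law.

If $\Theta(s)=\Theta(s')$ with $s<s'$, then $m(\cdot+s'-s)=m$ on $[s,\infty)$ by
continuity, and on $J$ by analyticity. So $\Theta$ is injective on $J$ in the
aperiodic case, and induces an injective map on $\R/L\Z$ in the periodic case. A
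continuous injection between Polish spaces maps Borel sets to Borel sets, which
gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:markov}}

The two cases of Proposition \ref{prop:memory} are handled by separate lemmas.
Note that if $h,h'$ are admissible with $|h|=|h'|$, then $hg$ is admissible if
and only if $h'g$ is.

\begin{lem}\label{lem:aper}
Assume that the model is neither stable nor tempered. There are non-empty
admissible words $h,h'$ with $|h|=|h'|\le3$ such that $f_{hg}\not\propto f_{h'g}$
whenever $hg$ is admissible.
\end{lem}

\begin{proof}
Let $|h|=|h'|\ge1$ and let $e$ be a letter with $he$ admissible. By
\eqref{eq:forward}, $f_{he}\propto f_{h'e}$ implies $P_h\propto P_{h'}$, and then
$f_h\propto f_{h'}$. So it is enough to treat $g=\emptyset$. Suppose, for a
contradiction, that $f_h\propto f_{h'}$, or equivalently $I_h'\propto I_{h'}'$,
for all admissible words with $1\le|h|=|h'|\le3$.

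\medskip\noindent\textit{Step 1: The model is proportional.}
Let $V=\phi-\phi(x_0)$. By \eqref{eq:I}, we have $I_{\li_1}=V$ and:
\begin{gather*}
I'_{\li_1\li_1}=V\phi',\qquad I'_{\li_1\lb_1}=\tfrac12V\psi'',\qquad
I'_{\li_2}=\tfrac12\psi|\phi''|,\\
I'_{\li_1\li_1\li_1}=\tfrac12V^2\phi',\qquad I'_{\li_3}=\tfrac16\psi^2\phi'''.
\end{gather*}
The first two words are always admissible. So $\phi'\propto\psi''$ on
$(x_0,\infty)$, and on $(0,\infty)$ by analyticity. Thus
$\phi=\rho(\psi'-\alpha)$. If $\nu=0$, then $\psi$ is quadratic and the model is
stable, which is excluded. So $\nu\ne0$, all five words are admissible, and for
some $C_1,C_2>0$:
\begin{equation}\label{eq:ode}
\psi\,|\phi''|=C_1V\phi',\qquad \psi^2\phi'''=C_2V^2\phi'
\qquad\text{on }(x_0,\infty).
\end{equation}

\medskip\noindent\textit{Step 2: The model is stationary.}
If $x_0>0$, the left-hand side of the first equation has a positive limit at
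$x_0$, while the right-hand side tends to $0$. Hence $x_0=0$, $T=\infty$ and
$V=\phi$.

\medskip\noindent\textit{Step 3: Solving the equations.}
By \eqref{eq:ode}, $\phi'\phi'''/(\phi'')^2$ is constant. The positive function
$D=-\phi'/\phi''$ has derivative $\phi'\phi'''/(\phi'')^2-1$, so it is affine on
$(0,\infty)$. If $D$ were constant, $\phi'$ would decay exponentially and $\psi'$
would be bounded, against Grey's condition. So $D(x)=(x+\theta)/(2-b)$ for some
$\theta\ge0$ and $b<2$, and
\[
\psi''\propto\phi'\propto(x+\theta)^{b-2}.
\]
If $b\le1$, then $\psi(x)=O(x\log x)$ at infinity, again against Grey's
condition. So $b\in(1,2)$ and $\phi\propto(x+\theta)^{b-1}-\theta^{b-1}$. The
first equation in \eqref{eq:ode} reads $\psi=C_1\phi D$, which is
\eqref{eq:temp}. The model is thus stable if $\theta=0$ and tempered if
$\theta>0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:per}
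Assume that the model is not stable and is periodic. Then $h=\li_2$ and
$h'=\li_1\li_1$ are admissible, and $S_{hg}$ and $S_{h'g}$ have different laws
modulo $L$ whenever $hg$ is admissible.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:scaling} (ii) to the model and itself, with $\sigma$ defined
by $s(\sigma(x))=s(x)+L$. As the model is not stable, there are $k>1$ and $K>0$
with $\psi(k\,\cdot)=kK\psi$ and $\phi(k\,\cdot)=K\phi$. If $\nu=0$, then $K=k$
and $\psi''(k\,\cdot)=\psi''$. The monotone function $\psi''$ is then constant and
the model is stable. So $\nu\ne0$ and $\li_2$ is admissible.

The function $m_{\li_1}$ is positive, continuous and periodic, so it is bounded
away from $0$. Its integral over $(s_0,s(x))$ is at most $\Lambda(x)$. Hence
$s_0>-\infty$.

In the rest of this proof, the probabilities $P_w$ and the densities $f_w$ are
taken in the clock $s$, and are extended by $0$ to the left of $s_0$. With
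$n=|w|$, equations \eqref{eq:forward} become, in the sense of distributions on
$\R$:
\begin{equation}\label{eq:per}
f_{w\li_j}=m_{\li_j}P_w,\qquad f_{w\lb_j}=n\,m_{\lb_j}P_w,\qquad
P_w'=f_w-R_nP_w.
\end{equation}
Here $R_n=(A+nB)/(A+B)$ is continuous and periodic in $s$, and $f_\emptyset$
stands for the Dirac mass at $s_0$. The first equation with $j=1$ shows that
$P_w$ is integrable. Since the coefficients are periodic, \eqref{eq:per} also
holds on $\R/L\Z$ for $\bar P_w=\sum_{i\in\Z}P_w(\cdot+iL)$ and
$\bar f_w=\sum_{i\in\Z}f_w(\cdot+iL)$.

If $S_{hg}$ and $S_{h'g}$ had the same law modulo $L$, we would have
$\bar f_{hg}\propto\bar f_{h'g}$ a.e. Removing the letters of $g$ one at a time
with \eqref{eq:per}, we would get $\bar f_h\propto\bar f_{h'}$, that is
\[
m_{\li_2}\bar P_\emptyset\propto m_{\li_1}\bar P_{\li_1}\quad\text{a.e.}
\]
By the last equation in \eqref{eq:per}, $\bar P_{\li_1}$ is absolutely continuous
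on the circle, whereas $\bar P_\emptyset$ has a jump of size $1$ at $s_0$. As
$m_{\li_1}$ and $m_{\li_2}$ are positive and continuous, this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
For stable and tempered models, use Propositions \ref{prop:stable} and
\ref{prop:temp} and Lemma \ref{lem:record} (i). Erasing the marks of a
homogeneous process leaves a homogeneous Markov process.

For any other model, Proposition \ref{prop:memory}, together with Lemma
\ref{lem:aper} or Lemma \ref{lem:per}, provides $h,h'$ with $|h|=|h'|\le3$ and
$\cl(hg)\ne\cl(h'g)$ whenever $hg$ is admissible. By Lemma \ref{lem:record} (i),
no time change makes the marked process homogeneous.

Assume that this model is proportional. By Lemma \ref{lem:record} (ii), $\cl(w)$
is obtained from the conditional law of the later jump sizes, given the sizes in
$w$, by a marking rule which depends only on $|w|$. So these unmarked conditional
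laws also differ for $w=hg$ and $w=h'g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gwi}}

By Proposition \ref{prop:stable}, (i) implies the other statements. Under (iii),
or under (iv) for a proportional model, Theorem \ref{thm:markov} shows that the
model is stable or tempered. Proposition \ref{prop:temp} rules out the second
case.

Assume (ii). For a homogeneous Markov process, the size of the jump out of $n$ is
independent of the time of this jump, and a deterministic time change preserves
this property. For $N$, the joint density of time and size is
$\P(N_x=n)(A_j+nB_j)(x)$, with $\P(N_x=n)>0$. So $(A_j+nB_j)/(A+nB)$ does not
depend on $x$. Taking $n=0$ and $n\to\infty$, we see that $q$ and $p$ are
constant. The model is thus of power type.

If $p\ne q$, the case $n=1$ shows that $A/B$ is constant, and the model is
stable. If $p=q$, then $q$ has a finite mean, since $p$ has mean $1/(b-1)$. This
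forces $a=1$, hence $p_1=q_1=1$ and $b=2$. The model is again stable.
\qed

\section{Identification of the mechanisms}\label{sec:id}

We now use the clock $\Lambda$, in which immigrations occur at rate one on
$(0,\Lambda_\infty)$, where $\Lambda_\infty=\Lambda(\infty)$. Let $\xi$ be the
inverse of $\Lambda$. The probability that a $k$-th immigration takes place and
has size $j$ is
\begin{equation}\label{eq:id1}
\int_0^{\Lambda_\infty}\omega_k(u)\,q_j(\xi(u))\,du.
\end{equation}
By Lemma \ref{lem:laplace} and continuity, $\Lambda_\infty$ and $q\circ\xi$ are
determined by the law of the record. They are also determined by the law of the
shape.

\subsection{Proof of Theorem \ref{thm:ident}}

If two models are equal up to units, then $c^*(t)=kc(Kt)$ and $x_0^*=kx_0$, and
the map $x\mapsto kx$ carries the rates \eqref{eq:rates} of the first to those of
the second. So the records have the same law. Stable models are covered by
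Proposition \ref{prop:stable}.

For the converse, pick one immigrant of the $k$-th immigration, if there is one.
Consider the event that it has $j+1$ children, and that exactly $l-1$ further
immigrations occur during its life. As the individual which branches is always
uniform given the record, the probability of this event is determined by the law
of the record. It equals $\iint\omega_k(u)\omega_l(v)F_j(u,v)\,du\,dv$, where
\[
F_j(u,v)=\ind_{\{u+v<\Lambda_\infty\}}\,
\frac{\tp(\xi(u))}{\tp(\xi(u+v))}\,\frac{B_j}{A}\bigl(\xi(u+v)\bigr).
\]
Since $\int F_j(u,v)\,dv\le1$, Lemma \ref{lem:laplace} applies and determines
$F_j$. Letting $v$ go to $0$, we recover $(B_j/A)\circ\xi$.

If two models have the same record law, the bijection
$\sigma=\xi^*\circ\Lambda$ from $(x_0,\infty)$ onto $(x_0^*,\infty)$ therefore
satisfies all the assumptions of Lemma \ref{lem:scaling} (ii). Either both models
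are stable with the same $b$ and $\rho$, or $\sigma(x)=kx$ and \eqref{eq:units}
holds. In the latter case $x_0^*=kx_0$, so $T^*=T/K$. The last assertion follows
from Lemma \ref{lem:record} (ii).
\qed

\subsection{Proof of Theorem \ref{thm:shape}}

Pick a uniform immigrant of the $k$-th immigration, and follow a lineage from it
by choosing a uniform child at each branching. The probability that this
immigration exists and that the $l$-th branching on the lineage has $j+1$
children depends only on the law of the shape. Along a lineage, branchings occur
at rate one in the clock $\log\tp$. So this probability is
\begin{equation}\label{eq:id2}
\int_0^{\Lambda_\infty}du\int_0^\infty dv\ \omega_k(u)\,\omega_l(v)\,
p_j\Bigl(\tp^{-1}\bigl(\e^v\,\tp(\xi(u))\bigr)\Bigr).
\end{equation}
Using Lemma \ref{lem:laplace} and letting $v$ go to $0$, we see that the law of
the shape determines $p\circ\xi$. If two models have the same shape law, the
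first part of Lemma \ref{lem:scaling} (ii) applies to
$\sigma=\xi^*\circ\Lambda$. As above, the models are equal up to units unless
both are of power type. This proves the second assertion.

The shape of a GWI tree is an infinite i.i.d. sequence of groups of independent
Galton-Watson trees. If our shape has such a law, then \eqref{eq:id1} and
\eqref{eq:id2} do not depend on $k$ and $l$, and $\Lambda_\infty=\infty$.
Comparing with constant functions in Lemma \ref{lem:laplace}, we find that $p$
and $q$ are constant. Conversely, if $p$ and $q$ are constant and
$\Lambda_\infty=\infty$, Proposition \ref{prop:rates} shows that all group sizes
and offspring numbers are independent with fixed laws, so the shape is that of a
GWI tree. By Lemma \ref{lem:scaling} (i), $p$ and $q$ are constant exactly for
models of power type. For these, $\Lambda_\infty=\infty$ means
$\int^\infty x^{a-b}\,dx=\infty$, that is $a\ge b-1$.
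\qed

\end{document}
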